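\documentclass[amsmath,amssymb,10pt,prd,onecolumn,nofootinbib]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{\bf Instability of Tolman-Kuchowicz and General Isotropic Stellar Structures in $f(\mathcal{G})$ Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which charged isotropic stars can be stable in $f(\G)$ gravity, for an arbitrary function $f$ and without a metric ansatz. Under mild conditions on the pressure and the charge, we prove a dichotomy. Either $f$ is linear on the values that $\G$ takes in the spacetime, so that the star and its linear perturbations are those of general relativity, or the linearized Cauchy problem is ill-posed, with growth rates proportional to the wave number. The proof rests on a closed form of the characteristic equation, valid at any coupling. When the Gauss-Bonnet corrections and the charge are small, every radius with $f''\neq0$ is unstable. At the centre of a Tolman-Kuchowicz star with parameters $w$ and $y$, the scalar and tensor speeds obey $3v_s^2+v_T^2=-4w/y$ for every $f$. Eight models recently reported to be stable all have $v_s^2<-2/9$. For nonlinear analytic $f$, the ill-posedness extends to isolated bodies with no symmetry.
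\end{abstract}

\maketitle

\section{Introduction}

The late-time acceleration of the universe has prompted many modifications of general relativity. Nojiri and Odintsov \cite{NO} proposed adding a function $f(\G)$ of the Gauss-Bonnet invariant to the Einstein-Hilbert Lagrangian, and De Felice and Tsujikawa \cite{DT} showed that such models can pass solar-system tests. A theory of this kind must also admit stable stars. Astashenok et al. \cite{ACO} computed neutron star sequences in $f(\G)$ gravity, and many later models start from prescribed metric potentials, such as those of Tolman and Kuchowicz \cite{Tol,Kuc}. Malik \cite{Malik} combined these potentials with a Bardeen exterior and a quadratic $f$, and concluded that the resulting charged isotropic models of eight stars are viable and stable. The stability test used there is $0\le dp^{eff}/d\rho^{eff}\le1$ for an effective fluid. This ratio is set to $1/3$ by an assumed bag relation, and it does not probe the extra scalar mode of the theory.

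Perturbation theory has given warnings in several special situations. De Felice, Mota and Tsujikawa \cite{DMT} found the squared speed $-1-2p/\rho$ in $f(\G)$ cosmologies close to general relativity. De Felice, Suyama and Tanaka \cite{DST} found a ghost around vacuum spherical solutions of $f(R,\G)$ theories with a non-degenerate Hessian, a class which excludes $f(\G)$ gravity. Minamitsuji, Takahashi and Tsujikawa \cite{MTT} studied black holes in power-law $f(\G)$ models at leading order in the coupling, and obtained a ghost and complex angular speeds. The closest work on stars is that of Minamitsuji and Tsujikawa \cite{MT}. For power-law models they found a pathology of the interior solution, together with a ghost and strong coupling at large distances. Reall \cite{Reall} showed that the characteristic polynomial of any Horndeski theory, and hence of $f(\G)$ gravity, is the product of a quadratic and a quartic. We use his gauge-invariant method.

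These results leave open whether another $f$, another equation of state, an electric charge or a strong coupling could give a stable star. Here we show that, within a broad class of stars, the only way to do so is to return to general relativity (Theorem \ref{main}). The main new ingredient is a pointwise instability criterion that holds inside the matter at any coupling (Theorem \ref{every}). In particular, the stability conclusion of \cite{Malik} does not hold.

Section II contains the field equations. In Section III we derive the characteristic equation and prove that a simple non-real root makes the linearized problem ill-posed. Section IV deals with the exterior metric. Section V treats the centre, the rest of the interior, and the classification. The last section collects the conclusions.

\section{Charged Isotropic Matter in $f(\G)$ Gravity}

We use the signature $(-,+,+,+)$, units with $8\pi G=1$, and the action
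\begin{equation}
\mathcal S=\int d^4x\sqrt{-g}\,\Big[\frac R2+f(\G)\Big]+\mathcal S_m+\mathcal S_e ,
\end{equation}
where $f$ is smooth. A prime on $f$ denotes $d/d\G$, and other primes denote $d/dr$. With the generalized Kronecker symbol, define
\begin{equation}
\phi=f'(\G),\qquad V=\G\phi-f,\qquad C_{\mu\nu}=g_{\mu\nu}-8\nabla_\mu\nabla_\nu\phi,\qquad
P^{\mu\rho}{}_{\nu\sigma}=\tfrac14\delta^{\mu\rho\alpha\beta}_{\nu\sigma\gamma\delta}R^{\gamma\delta}{}_{\alpha\beta}.
\end{equation}
Then $\G=P^{\mu\nu\rho\sigma}R_{\mu\nu\rho\sigma}$, and $-P^{\mu\rho}{}_{\nu\rho}$ is the Einstein tensor. The field equations \cite{DTrev} take the form
\begin{equation}\label{field}
P^{\mu\rho}{}_{\nu\sigma}C^\sigma{}_\rho=V\delta^\mu_\nu-T^\mu{}_\nu .
\end{equation}
Where $f''\ne0$, we regard $\phi$ as an independent field obeying $\G=dV/d\phi$. The equations are then of second order in $(g,\phi)$.

The matter is a Maxwell field and a perfect fluid with velocity $u^\mu$ and conserved current $\sigma u^\mu$. The equation of state $p=p(\rho,s)$ is arbitrary, with advected entropy $s$ and $v_m^2=\partial p/\partial\rho\ge0$. For a static spherical star,
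\begin{equation}\label{metric}
ds^2=-e^{\chi}dt^2+e^{\xi}dr^2+r^2d\Omega^2,\qquad e^{-\xi}=1-\frac{2m(r)}r,
\end{equation}
and $T^\mu{}_\nu={\rm diag}(-\rho-E^2,\,p-E^2,\,p+E^2,\,p+E^2)$. Here $E^2=q^2/r^4$, and $q(r)$ is the enclosed charge in geometric units. The sectional curvatures of the $tr$, $t\theta$, $r\theta$ and $\theta\varphi$ planes are
\begin{equation}\label{curv}
a=-\frac{e^{-\xi}}4\big(2\chi''+\chi'^2-\chi'\xi'\big),\qquad b=-\frac{e^{-\xi}\chi'}{2r},\qquad c=\frac{e^{-\xi}\xi'}{2r},\qquad d=\frac{2m}{r^3},
\end{equation}
and $\G=8(ad+2bc)$. We have $C^\mu{}_\nu={\rm diag}(C_0,C_1,C_2,C_2)$, where
\begin{equation}
C_0=1-4e^{-\xi}\chi'\phi',\qquad C_1=1-4e^{-\xi}(2\phi''-\xi'\phi'),\qquad C_2=1-\frac{8e^{-\xi}\phi'}{r}.
\end{equation}
On each coordinate plane, $P$ equals the sectional curvature of the orthogonal plane. Eq.~(\ref{field}) therefore gives
\begin{equation}\label{back}
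\rho+E^2+V=dC_1+2cC_2,\qquad V-p+E^2=dC_0+2bC_2,\qquad V-p-E^2=aC_2+bC_1+cC_0 .
\end{equation}

It is convenient to measure curvature with $C$ in place of $g$. Assuming $D=C_0C_1C_2^2\neq0$, put
\begin{equation}
\hat a=\frac a{C_0C_1},\qquad \hat b=\frac b{C_0C_2},\qquad \hat c=\frac c{C_1C_2},\qquad \hat d=\frac d{C_2^2}.
\end{equation}
Eqs.~(\ref{back}) then have the same form as Einstein's equations:
\begin{equation}\label{hat}
\begin{aligned}
\hat\rho&\equiv2\hat c+\hat d=C_0(\rho+E^2+V)/D,\\
\hat p_r&\equiv-(2\hat b+\hat d)=C_1(p-E^2-V)/D,\\
\hat p_t&\equiv-(\hat a+\hat b+\hat c)=C_2(p+E^2-V)/D.
\end{aligned}
\end{equation}
We write $\Delta=\hat p_t-\hat p_r$. No form of $\chi$ and $\xi$ is assumed, except when we specialize to the Tolman-Kuchowicz potentials
\begin{equation}\label{TK}
\chi=wr^2+2\ln x,\qquad \xi=\ln(1+yr^2+zr^4),\qquad w,y>0 .
\end{equation}

\section{Characteristic Equation and Growth of Perturbations}

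\subsection{General Backgrounds}

Let $h_{\mu\nu}$ and $\delta\phi$ be the perturbations of $g_{\mu\nu}$ and $\phi$. For a covector $k_\mu$, possibly complex, define
\begin{equation}\label{Q}
W^{\mu\nu}=P^{\mu\rho\nu\sigma}k_\rho k_\sigma,\qquad Z=(C^{-1})^{\mu\nu}k_\mu k_\nu,\qquad
\Q=2W^{\mu\nu}W^{\rho\sigma}C_{\mu\rho}C_{\nu\sigma}-(W^{\mu\nu}C_{\mu\nu})^2 .
\end{equation}
The characteristic polynomial is $Z\Q$, as in \cite{Reall}. We derive the part of this statement that we need.

\begin{lemma}\label{symbol}
Suppose that $f''\ne0$, that $C$ is invertible and that $Z(k)\neq0$. Near $k$, the determinant of the gravitational principal symbol, taken modulo gauge, is $\Q$ times a non-vanishing analytic factor. At a simple zero of $\Q$, the null vector has $h$ not pure gauge.
\end{lemma}

\pf Keep the second derivatives of the perturbations and replace $\partial_\mu$ by $ik_\mu$. Then $\delta C_{\mu\nu}=8k_\mu k_\nu\delta\phi$ and
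\begin{equation}\label{dR}
\delta R_{\alpha\beta\gamma\delta}=\tfrac12\big(k_\alpha k_\gamma h_{\beta\delta}+k_\beta k_\delta h_{\alpha\gamma}-k_\beta k_\gamma h_{\alpha\delta}-k_\alpha k_\delta h_{\beta\gamma}\big).
\end{equation}
Eq.~(\ref{field}) and the scalar equation become
\begin{equation}\label{sym}
\tfrac12\delta^{\mu\rho\alpha\beta}_{\nu\sigma\gamma\delta}k_\alpha k^\gamma h_\beta{}^\delta C^\sigma{}_\rho+8W^\mu{}_\nu\,\delta\phi=0,\qquad W^{\mu\nu}h_{\mu\nu}=0 .
\end{equation}
Let $\Pi$ be the three-dimensional space of vectors annihilated by $k$. The tensor $W^{\mu\nu}$ and the trivector $\eta^{\mu\rho\beta}=\epsilon^{\mu\rho\alpha\beta}k_\alpha$ are tangent to $\Pi$, and the first term of (\ref{sym}) is $-\frac12\eta^{\mu\rho\beta}\eta^{\nu\sigma\delta}h_{\beta\delta}C_{\rho\sigma}$. Hence only the restriction $h|_\Pi$ enters. This restriction vanishes exactly for the pure gauge perturbations $h_{\mu\nu}=k_{(\mu}Y_{\nu)}$.

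Since $Z\ne0$, the restriction of $C$ to $\Pi$ is non-degenerate. Choose a complex basis of $\Pi$ with $C_{ij}=\delta_{ij}$, in which $\eta^{ijl}=\kappa\epsilon^{ijl}$ with $\kappa\ne0$. The first equation reads $\kappa^2[(\tr h)\delta_{ij}-h_{ij}]=16W_{ij}\delta\phi$. It has the unique solution
\begin{equation}\label{pol}
h_{ij}=8\kappa^{-2}\big[(\tr W)\delta_{ij}-2W_{ij}\big]\delta\phi ,
\end{equation}
and then $W^{ij}h_{ij}=-8\kappa^{-2}\Q\,\delta\phi$. So the metric block is invertible, and its Schur complement is a non-zero multiple of $\Q$. Finally, $\Q$ is quadratic in $W$, so $W\neq0$ at a simple zero, and (\ref{pol}) gives $h|_\Pi\neq0$. \epf

\subsection{Spherical Backgrounds}

In the static orthonormal frame of (\ref{metric}), take $k_\mu=(-\omega,k_r,k_\perp,0)$ and set
\begin{equation}
X_0=-\omega^2/C_0,\qquad X_1=k_r^2/C_1,\qquad X_2=k_\perp^2/C_2,\qquad Z=X_0+X_1+X_2 .
\end{equation}

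\begin{lemma}\label{quartic}
On a static spherical background with $D\ne0$,
\begin{equation}\label{master}
D^{-2}\Q=Z\,(L_0X_0+L_1X_1+L_2X_2)+\Psi^2X_2^2,
\end{equation}
where
\begin{equation}\label{L}
\Psi=\hat a+\hat d-\hat b-\hat c,\qquad L_0=\hat d(\hat d-4\hat c),\qquad L_1=\hat d(\hat d-4\hat b),\qquad L_2=\hat d^2-4\hat b\hat c-2\hat d\Psi .
\end{equation}
\end{lemma}

\pf The matrix $D^{-1}W^{\mu\rho}C_{\rho\nu}$ has the diagonal entries
\[
\hat dX_1+\hat cX_2,\qquad \hat dX_0+\hat bX_2,\qquad \hat cX_0+\hat bX_1,\qquad \hat cX_0+\hat bX_1+\hat aX_2 .
\]
The non-zero products of its opposite off-diagonal entries are $\hat d^2X_0X_1$, $\hat c^2X_0X_2$ and $\hat b^2X_1X_2$. Insert these in (\ref{Q}). The coefficients of $X_0^2$ and $X_1^2$ are $L_0$ and $L_1$, and the remaining ones are
\[
\begin{aligned}
X_0X_1:&\quad 2\hat d^2-4\hat d(\hat b+\hat c)=L_0+L_1, &\qquad X_0X_2:&\quad 2\hat d(\hat b-\hat a-\hat c)-4\hat b\hat c=L_0+L_2,\\
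X_2^2:&\quad (\hat a-\hat b-\hat c)^2-4\hat b\hat c=L_2+\Psi^2, &\qquad X_1X_2:&\quad 2\hat d(\hat c-\hat a-\hat b)-4\hat b\hat c=L_1+L_2 .
\end{aligned}
\]
This is (\ref{master}). \epf

As a check, the radial scalar speed squared given by (\ref{master}) is $(dC_0-4bC_2)/(dC_1-4cC_2)$. It agrees with Eqs.~(3.10) and (3.12) of \cite{MT} when the scalar kinetic term is removed. For positive $C_i$, the no-ghost condition of that paper is $L_0<0$.

\subsection{Growth of Perturbations}

We call a point \emph{unstable} if it satisfies three conditions:
\begin{itemize}
\item $f''(\G)\ne0$;
\item $C$ is Lorentzian, and $dt$ is timelike for both $g$ and $C$;
\item for some real spatial wave vector $\mathbf k$, the polynomial $\Q$ has a simple non-real zero $\omega$.
\end{itemize}
For the metric (\ref{metric}), the second condition holds when all $C_i>0$. Simple zeros persist under small changes of the coefficients, so the unstable points form an open set. Non-real zeros come in conjugate pairs, and we take $\gamma={\rm Im}\,\omega>0$.

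Non-real characteristics are the classical cause of ill-posedness \cite{Lax,Miz}; see \cite{RTW} for the case of Lovelock gravity. Since our system has constraints, gauge freedom and matter, we give a proof, following Lax's method. Let $U$ collect all the perturbations, and let $\mathcal L$ be the full linearized operator, with no gauge fixing.

\begin{proposition}\label{growth}
Let the origin be an unstable point near which the background is a smooth solution. Suppose that it lies inside a region without fluid, or in a static fluid with $\rho+p>0$. Fix integers $K>N\ge0$, and put $t_\lambda=K\ln\lambda/(\gamma\lambda)$. There are smooth perturbations $U_\lambda$, supported in a fixed small spatial ball, such that as $\lambda\to\infty$
\begin{equation}\label{ill}
\|U_\lambda\|_{C^N(t=0)}=O(\lambda^N),\qquad \|\mathcal LU_\lambda\|_{C^N(0\le t\le t_\lambda)}\to0,\qquad
\|h_\lambda+\pounds_Yg\|_{C^2(0\le t\le t_\lambda)}\ge{\rm const}\cdot\lambda^{K+2}.
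\end{equation}
The last bound holds for every vector field $Y$ that vanishes to first order at the origin.
\end{proposition}

The norms include time derivatives. Thus the perturbation cannot be bounded by any finite number of derivatives of its data and source, however short the time and even after a change of gauge. This is what we mean by \emph{ill-posed}.

\medskip
\pf \emph{Step 1: gauge fixing.} Let $H_\nu=\nabla^\mu h_{\mu\nu}-\frac12\nabla_\nu h^\mu{}_\mu$ and $H=\nabla^\mu\delta A_\mu$. Add $\nabla_\mu H_\nu+\nabla_\nu H_\mu-g_{\mu\nu}\nabla^\rho H_\rho$ to the metric equation, and add the Lorenz term $\nabla_\mu H$ to the Maxwell equation. The gravitational and Maxwell equations are of second order, and the fluid equations are of first order. With these orders, the principal symbol is block triangular.

The Maxwell block has determinant proportional to $(k^\mu k_\mu)^4$. The fluid block, if present, has determinant proportional to $(\rho+p)^3\omega^4(\omega^2-v_m^2\mathbf k^2)$ in the static frame. These factors and $Z$ have only real zeros, so none of them vanishes at our root.

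For the gravitational block, note that $k^\mu k_\mu\neq0$ allows us to split $h$ into a pure gauge part and a part with $H_\nu=0$. As a bilinear form, the added term is proportional to $H_\nu H^\nu$. It is non-degenerate on the first part and annihilates the second, while the symbol (\ref{sym}) annihilates the first. By Lemma \ref{symbol}, $\omega$ is therefore a simple zero of the determinant of the whole gauge-fixed system. Its null vector has $h|_\Pi\ne0$.

\emph{Step 2: a formal solution.} The simple root extends to a function $\omega(t,\mathbf x,\mathbf k)$ that is smooth in the position and analytic in $\mathbf k$. Solve
\[
\partial_tS=-\omega(t,\mathbf x,\partial_{\mathbf x}S),\qquad S|_{t=0}=\mathbf k\cdot\mathbf x+i|\mathbf x|^2
\]
as a Taylor series at the origin. Now insert $U=e^{i\lambda S}\sum_{j\ge0}\lambda^{-j}U_j$ in the gauge-fixed system. The leading order puts $U_0$ in the one-dimensional kernel of the symbol. Each later order has one solvability condition, which is a scalar transport equation. Its coefficient of $\partial_t$ is proportional to the $\omega$-derivative of the symbol, taken between the left and right null vectors. This is non-zero because the root is simple. Hence all $U_j$ can be found as Taylor series, with $U_0(0)\ne0$.

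\emph{Step 3: the gauge conditions.} Charge conservation and the divergence of the gauge-fixed Maxwell equation give $\Box H=0$. The Bianchi identity, together with the scalar, fluid and Maxwell equations, then gives $\Box H_\nu+R_\nu{}^\mu H_\mu=0$. Since $\nabla^\mu S\nabla_\mu S\neq0$ at the origin, the first non-zero coefficient of $H$ or $H_\nu$ in powers of $\lambda^{-1}$ would have to vanish. So $H=H_\nu=0$ to all orders, and the formal series solves $\mathcal LU=0$.

\emph{Step 4: estimates.} Truncate the series in $\lambda^{-1}$ and the Taylor series at high order, and multiply by a spatial cutoff equal to one near the origin. This defines $U_\lambda$. We have ${\rm Im}\,S=-\gamma t+|\mathbf x|^2+O(t^2+t|\mathbf x|)$ and $\lambda t_\lambda^2\to0$. Therefore
\[
|e^{i\lambda S}|\le{\rm const}\cdot\lambda^Ke^{-\lambda|\mathbf x|^2/2}\qquad(0\le t\le t_\lambda).
\]
The residual and its first $N$ derivatives are bounded by ${\rm const}\cdot\lambda^{N+2}|e^{i\lambda S}|\,[\lambda^{-J}+(t+|\mathbf x|)^J]$, where $J$ can be made as large as we wish. This is $O(\lambda^{K+N+2-J/2})$, which proves the second statement of (\ref{ill}). The first is immediate.

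At $(t_\lambda,\mathbf 0)$ we have $|e^{i\lambda S}|\sim\lambda^K$. Since $h|_\Pi\neq0$, Eq.~(\ref{dR}) shows that the perturbed Riemann tensor there has size $\lambda^{K+2}$. Let $n$ be the $C^2$ norm of $h_\lambda+\pounds_Yg$. The tensor $\nabla\nabla Y$ is a linear combination of ${\rm Riem}\cdot Y$ and $\nabla\pounds_Yg$. Integration along $\mathbf x=\mathbf 0$ gives $|Y|+|\nabla Y|=O(t_\lambda(n+\lambda^{K+1}))$. The gauge change alters the perturbed Riemann tensor by $\pounds_Y{\rm Riem}$, so
\[
\lambda^{K+2}\le{\rm const}\cdot\big[n+t_\lambda(n+\lambda^{K+1})\big].
\]
This proves the last statement. Real perturbations are obtained from the real and imaginary parts. \epf

\section{The Exterior Metric}

No symmetry is assumed in this section. We call a solution \emph{asymptotically flat with mass $M$} if the fluid is confined to a bounded region, $\nabla\nabla\phi\to0$, and $g$ differs from the Schwarzschild metric of mass $M$ by $o(r^{-1})$. The first and second derivatives of the difference are required to be $o(r^{-2})$ and $o(r^{-3})$. The condition on $\phi$ is automatic if the third and fourth derivatives of $g$ also decay.

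\begin{theorem}\label{far}
In an asymptotically flat solution with $M\neq0$, every sufficiently distant point with $f''(\G)\ne0$ is unstable. If $f$ is not affine on any interval $(0,\varepsilon)$, such points exist. In particular, they exist for every real-analytic $f$ that is not affine.
\end{theorem}

\pf As $r\to\infty$ we have $C\to g$, and $r^3{\rm Riem}/M$ tends to the Schwarzschild values $a=d=2$, $b=c=-1$. For these values $L_0=L_1=12$, $L_2=-24$ and $\Psi=6$. The polynomial (\ref{Q}) depends continuously on $C$ and on the curvature. For a tangential wave vector, Eq.~(\ref{master}) thus gives
\begin{equation}\label{ext}
\frac{r^6}{12M^2}\,\Q\ \longrightarrow\ \omega^4+\omega^2k_\perp^2+k_\perp^4 .
\end{equation}
The limit has the simple zeros $\omega=\pm e^{\pm i\pi/3}k_\perp$, which persist at large finite $r$. Also $\G=48M^2r^{-6}(1+o(1))$, so $\G$ takes every small positive value along a radial ray. This proves the remaining statements. \epf

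The limiting growth rate is $\frac{\sqrt3}2k_\perp$. The speeds in (\ref{ext}) are those found in \cite{MTT} for power-law black holes, where they correspond to $B_1=1/2$ and $B_2=1$. This is a second check of Lemma \ref{quartic}. Theorem \ref{far} shows that these speeds do not depend on $f$, on spherical symmetry or on the interior. The Bardeen exterior used in \cite{Malik} has $-g_{tt}=g^{rr}=1-2M/r+O(r^{-3})$, so its characteristic polynomial has the same non-real zeros.

\section{Stability Analysis of the Stellar Interior}

\subsection{Propagation Speeds at the Centre}

At a regular centre $a=b$, $c=d$, $C_0=1$ and $C_1=C_2=1-8\phi''(0)$. If $C_1=0$ there, then $C|_\Pi=0$ for $k=dt$, and Eq.~(\ref{sym}) shows that the surfaces of constant $t$ are characteristic. We set this degenerate case aside.

\begin{theorem}\label{centre}
Suppose that $f''$, $d$ and $C_1$ are non-zero at the centre. The characteristic speeds there are a tensor speed $v_T$, with $v_T^2=1/C_1$, and a scalar speed $v_s$. They obey
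\begin{equation}\label{sum}
3v_s^2+v_T^2=\frac{4b}{d}.
\end{equation}
If $\G=24bd<0$ at the centre, one of the two squared speeds is negative. If also $C_1>0$, the centre is an unstable point, and $v_s^2<4b/(3d)$.
\end{theorem}

\pf At the centre $\Psi=0$, $L_0=-3\hat d^2$ and $L_1=L_2=\hat d(\hat d-4\hat b)$, with $\hat b=b/C_1$ and $\hat d=d/C_1^2$. The factor $Z$ of (\ref{master}) gives $\omega^2=\mathbf k^2/C_1$. The other factor gives
\[
\frac{\omega^2}{\mathbf k^2}=\frac{L_1}{C_1L_0}=\frac13\Big(\frac{4b}d-\frac1{C_1}\Big).
\]
This is (\ref{sum}). If $bd<0$ and $C_1>0$, the latter zeros are imaginary and simple. \epf

The sign $bd<0$ holds whenever $m$ grows like $r^3$ and $\chi$ has a non-degenerate minimum at the centre. With Eqs.~(\ref{back}), the result can be written as $v_s^2=-v_T^2-2(p-V)/(\rho+V)$. At weak coupling this tends to $-1-2p/\rho$, the same value as in the cosmological problem \cite{DMT}.

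For the Tolman-Kuchowicz potentials (\ref{TK}) we have $b(0)=-w$ and $d(0)=y$. Hence
\begin{equation}
3v_s^2+v_T^2=-\frac{4w}{y}<0 ,
\end{equation}
whatever the function $f$, the charge and the exterior may be.

The model of \cite{Malik} is $f=\tau\G^2$ with $\tau=-55$, plus a topological linear term. Expanding (\ref{curv}) gives $\G=-24wy+8w(9y^2-wy-5z)r^2+O(r^4)$, and so
\begin{equation}
C_1(0)=1-256\,\tau w\,(9y^2-wy-5z).
\end{equation}
All eight stars in Table I of that paper have $z<0$ and $1/6<w/y<1/5$. Therefore $C_1(0)>1$ and
\begin{equation}
v_s^2<-\frac29
\end{equation}
for each of them. Eqs.~(\ref{back}) give $\rho+p=2(w+y)C_1>0$ at the centre. Proposition \ref{growth} thus applies to any charged perfect fluid that supports one of these metrics, with $\gamma>\frac{\sqrt2}3|\mathbf k|$.

\subsection{The Core and the Envelope}

Away from the centre, the Weyl term $\Psi$ couples the scalar mode to a tensor mode, and radial waves alone do not decide stability. The next theorem covers the core, the envelope and the exterior. It is exact in the coupling.

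\begin{theorem}\label{every}
Consider a radius at which $f''\ne0$, all $C_i>0$, and
\begin{equation}\label{H1}
\hat d>0,\qquad \hat p_r>-\hat d,\qquad \hat\rho>-\hat d/2 .
\end{equation}
Suppose also that
\begin{equation}\label{H2}
\text{either}\quad\hat\rho>\tfrac32\hat d,\qquad\text{or}\quad \Delta<\tfrac12\hat d\ \text{ and }\ \hat p_r+4\Delta<3\hat d .
\end{equation}
Then the points at this radius are unstable.
\end{theorem}

The first two conditions in (\ref{H1}) say that $m>0$ and $\chi'>0$, that is, the enclosed mass is positive and gravity is attractive.

\medskip
\pf By homogeneity we may set $\hat d=1$. Eqs.~(\ref{hat}) and (\ref{L}) give
\begin{equation}\label{Lm}
L_0=3-2\hat\rho,\qquad L_1=3+2\hat p_r,\qquad \Psi=3-\hat\rho-\Delta,\qquad L_2-L_0=(\hat\rho-1)(3+\hat p_r)-2\Psi .
\end{equation}
By (\ref{H1}), $L_0<4$ and $L_1>1$. With $\Omega=-X_0=\omega^2/C_0$, the equation $\Q=0$ is
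\begin{equation}\label{Om}
(\Omega-X_1-X_2)(L_0\Omega-L_1X_1-L_2X_2)+\Psi^2X_2^2=0 .
\end{equation}
It is enough to find $X_1,X_2\ge0$ for which (\ref{Om}) has a simple root outside $[0,\infty)$.

\emph{Case $L_0<0$.} Take a radial wave vector, $X_2=0$. The roots are $\Omega=X_1$ and $\Omega=L_1X_1/L_0<0$.

In the remaining cases $\hat\rho\le3/2$, so the second alternative of (\ref{H2}) holds. From (\ref{Lm}) we obtain
\begin{equation}\label{key}
\Psi=\frac{L_0+3}2-\Delta>\frac{L_0+1}2\ge\sqrt{L_0},\qquad
L_2-L_0\le\frac{3+\hat p_r}2-(3-2\Delta)=\frac{\hat p_r+4\Delta-3}2<0 .
\end{equation}

\emph{Case $L_0=0$.} Here $L_2<0$ and $\Psi>0$. Take $X_2=1$, and take $X_1$ slightly below $-L_2/L_1$. The only root is $\Omega=X_1+1+\Psi^2/(L_1X_1+L_2)$, which is negative.

\emph{Case $L_0>0$.} Take $X_2=1$. The discriminant of (\ref{Om}) is
\[
\mathcal D(X_1)=\big[(L_0-L_1)X_1+L_0-L_2\big]^2-4L_0\Psi^2 .
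\]
Suppose that both roots at $X_1=0$ lie in $[0,\infty)$. Their sum is $(L_0+L_2)/L_0$, so $0<L_0-L_2\le2L_0$. Then $\mathcal D(0)\ge0$ forces $\Psi^2\le L_0$, which contradicts (\ref{key}). Hence a root lies outside $[0,\infty)$ at $X_1=0$, and by continuity for all small $X_1$.

It remains to make this root simple. If $L_0\ne L_1$, then $\mathcal D$ is not identically zero, and we choose a small $X_1$ with $\mathcal D(X_1)\neq0$. If $L_0=L_1=\nu^2$, with $1<\nu<2$, then $4\hat b=4\hat c=1-\nu^2$ and $L_0-L_2=\frac14(\nu^2-1)(\nu^2+3)+2\Psi$. It follows that
\[
L_0-L_2-2\nu\Psi=(\nu-1)\Big[\tfrac14(\nu-1)^3-2+2\Delta\Big]<0 .
\]
Since $L_0-L_2>0$, this gives $\mathcal D(0)<0$, and the roots are distinct. \epf

The proof shows how the instability changes with depth. At weak coupling, $3\hat d$ is the mean density inside the given radius. Radial waves grow where the local density exceeds half of this mean. Where it is below half of the mean, the scalar is a ghost and tangential waves grow.

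\begin{corollary}\label{weak}
Let $m>0$ and $0\le p\le\rho$. Every radius at which
\[
f''\neq0,\qquad |C_i-1|\le\tfrac1{20},\qquad |V|\le\tfrac1{20}d,\qquad E^2\le\tfrac1{10}d
\]
is unstable, both inside and outside the star.
\end{corollary}

\pf We have $D\hat d=C_0C_1d\ge0.9d$, and (\ref{H1}) follows at once from (\ref{hat}). If $\hat\rho\le\frac32\hat d$, then $\rho+E^2+V\le\frac32C_1d$. Hence $-\frac1{20}d\le p-V\le(\frac32C_1+\frac1{10})d-E^2$. Using (\ref{hat}) again,
\[
\begin{aligned}
D\Delta&=(C_2-C_1)(p-V)+(C_1+C_2)E^2<0.38\,d<\tfrac12D\hat d,\\
D(\hat p_r+4\Delta)&\le(4C_2-3C_1)\big(\tfrac32C_1+\tfrac1{10}\big)d+6C_1E^2<2.8\,C_1d<3D\hat d .
\end{aligned}
\]
This is (\ref{H2}). \epf

Theorem \ref{every} is local, so it also applies to dark-energy models. For example, its hypotheses hold for a Schwarzschild-de Sitter background with $C=g$ and $V=\Lambda>0$ wherever $f''\ne0$ and $\Lambda r^3<3M$. They continue to hold under small corrections.

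Some bounds on the pressure and the charge are needed for a pointwise result. Take $C=g$, $V=0$ and $d>0$. For an uncharged fluid, $0\le p<2\rho$ implies (\ref{H1}) and (\ref{H2}), and the constant $2$ is sharp. Indeed, fix $p/\rho>2$ and take $\rho$ slightly below $\frac32d$. Then $L_0$ is small and positive, while $L_1-L_0$ and $L_2-L_0$ are positive and of order $d^2$, so both roots of (\ref{Om}) are positive for every wave vector. For a pure electric field with $E^2=d$, one finds $\Q=d^2Z^2$, which has only real zeros.

\subsection{Classification of Stable Stars}

We now remove all assumptions on the size of the coupling. By a \emph{regular star} we mean a horizonless solution (\ref{metric}) with a regular centre and a surface at $r=R$, with the following properties:
\begin{itemize}
\item $g$ and $\phi$ are of class $C^2$, the matter variables are continuous, and all fields are smooth for $r\ne R$;
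\item $0\le p\le\rho$, with $\rho>0$ for $r<R$ and $\rho=0$ for $r>R$;
\item $q^2<mr/2$ for $r>0$, and the solution is asymptotically flat with $M>0$.
\end{itemize}
Because $r>2m$, the charge condition holds whenever $m>0$ and $|q|\le m$.

\begin{theorem}\label{main}
Let $f$ be any smooth function with $f(0)=0$. For every regular star, exactly one of the following holds.
\begin{enumerate}
\item The function $f$ is linear on the range of $\G$ over the spacetime. The star and its linear perturbations then obey the Einstein-Maxwell-Euler equations.
\item The spacetime contains a spherical shell of unstable points. The linearized Cauchy problem is then ill-posed.
\end{enumerate}
\end{theorem}

\pf Let $I=\{r\ge0:f''(\G(r))\neq0\}$. This set is relatively open.

Suppose that $I$ is empty. The range of $\G$ is an interval whose closure contains $0$, and $f''=0$ on it. Since $f(0)=0$, the function $f$ is linear there. Hence $\phi$ is constant and $V=0$. Moreover $\delta\phi=f''\delta\G=0$ and $\delta V=\G\,\delta\phi=0$. This is the first alternative, and there are no unstable points.

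If $I$ is unbounded, Theorem \ref{far} gives the second alternative.

Otherwise, let $r_*=\sup I$, so that $0<r_*<\infty$. The argument just given, applied on $[r_*,\infty)$, shows that $\phi$ is constant and $V=0$ there. By continuity $C_i(r_*)=1$, and Eq.~(\ref{hat}) gives
\[
\hat d=d>0,\qquad\hat\rho=\rho+E^2,\qquad \hat p_r=p-E^2,\qquad \Delta=2E^2\qquad\text{at }r=r_* .
\]
The charge condition says that $E^2<d/4$. Thus (\ref{H1}) holds and $\Delta<d/2$. If $\hat\rho\le\frac32d$, then also
\[
\hat p_r+4\Delta=p+7E^2\le\hat\rho+6E^2<3d .
\]
So (\ref{H2}) holds at $r_*$. Conditions (\ref{H1}) and (\ref{H2}) are open, and hence they hold on a neighbourhood of $r_*$. This neighbourhood contains an open interval of $I$ that avoids $R$. By Theorem \ref{every}, every radius in that interval is unstable, and Proposition \ref{growth} applies there. \epf

The assumptions on the interior matter only when $f$ is exactly linear on some interval $(0,\varepsilon)$. For every other $f$, Theorem \ref{far} gives the second alternative without them. Stars with a density jump at the surface, such as bag-model stars, are covered in this way, and Theorems \ref{centre} and \ref{every} apply to their interiors.

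\section{Concluding Remarks}

We have analysed the stability of charged isotropic stars in $f(\G)$ gravity directly from the linearized field equations. The results are as follows.

\begin{itemize}
\item A regular star can have a well-posed linearized problem only if $f$ is linear on its range of $\G$. It is then a star of general relativity, and its linear stability is decided by that theory.

\item If the Gauss-Bonnet corrections are at most five per cent and the charge is moderate, in the sense of Corollary \ref{weak}, every radius with $f''\ne0$ is unstable.

\item At the centre of a Tolman-Kuchowicz star, $3v_s^2+v_T^2=-4w/y$ at any coupling. The eight models of \cite{Malik} all have $v_s^2<-2/9$.

\item For nonlinear analytic $f$, the linearized problem is ill-posed around every asymptotically flat body of non-zero mass, including rotating ones.
\end{itemize}

These theorems concern the linearized equations at high frequency. We have not computed global normal modes or followed the nonlinear evolution. The theorems also treat $f(\G)$ gravity as a complete classical theory. As an order-of-magnitude estimate, the principal terms dominate the scalar mass term when $\mathbf k^2\gtrsim(|f''|\mathcal R^2)^{-1}$, where $\mathcal R$ is the local curvature. For constant $f''$ this threshold is lowest where the curvature is largest, which is why the interior results are the physically important ones. An effective theory with a cutoff below this threshold, in which the scalar mode does not propagate, is not excluded. Theories with a scalar kinetic term are not excluded either, and they do admit stars that satisfy the high-frequency stability conditions \cite{MT}.

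\section*{Data Availability Statement}
No data were generated. The only numerical input is Table I of \cite{Malik}.

\begin{thebibliography}{99}
\bibitem{NO} S. Nojiri and S. D. Odintsov, Phys. Lett. B \textbf{631}, 1 (2005).
\bibitem{DT} A. De Felice and S. Tsujikawa, Phys. Rev. D \textbf{80}, 063516 (2009), arXiv:0907.1830.
\bibitem{ACO} A. V. Astashenok, S. Capozziello and S. D. Odintsov, JCAP \textbf{01}, 001 (2015), arXiv:1408.3856.
\bibitem{Tol} R. C. Tolman, Phys. Rev. \textbf{55}, 364 (1939).
\bibitem{Kuc} B. Kuchowicz, Acta Phys. Pol. \textbf{33}, 541 (1968).
\bibitem{Malik} A. Malik, \emph{Impact of Tolman-Kuchowicz potentials on Gauss-Bonnet gravity and isotropic stellar structures}, arXiv:2406.15536.
\bibitem{DMT} A. De Felice, D. F. Mota and S. Tsujikawa, Phys. Rev. D \textbf{81}, 023532 (2010), arXiv:0911.1811.
\bibitem{DST} A. De Felice, T. Suyama and T. Tanaka, Phys. Rev. D \textbf{83}, 104035 (2011), arXiv:1102.1521.
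\bibitem{MTT} M. Minamitsuji, K. Takahashi and S. Tsujikawa, Phys. Rev. D \textbf{106}, 044003 (2022), arXiv:2204.13837.
\bibitem{MT} M. Minamitsuji and S. Tsujikawa, Phys. Rev. D \textbf{106}, 064008 (2022), arXiv:2207.04461.
\bibitem{Reall} H. S. Reall, Phys. Rev. D \textbf{103}, 084027 (2021), arXiv:2101.11623.
\bibitem{DTrev} A. De Felice and S. Tsujikawa, Living Rev. Relativ. \textbf{13}, 3 (2010), arXiv:1002.4928.
\bibitem{Lax} P. D. Lax, Duke Math. J. \textbf{24}, 627 (1957).
\bibitem{Miz} S. Mizohata, J. Math. Kyoto Univ. \textbf{1}, 109 (1961).
\bibitem{RTW} H. S. Reall, N. Tanahashi and B. Way, Class. Quantum Grav. \textbf{31}, 205005 (2014), arXiv:1406.3379.
\end{thebibliography}

\end{document}
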